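\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ab}{Ab}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Fer}{\mathrm{Fer}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SE}{\mathcal{SE}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Free fermions and interpolation categories for conformal embeddings}
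\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18M15, 18M20, 17B69}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Edie-Michell and Snyder that their skein category $\SE_N$ presents the category of modules for the conformal embedding $\cV(\mathfrak{sl}_N,N)\subset\cV(\mathfrak{so}_{N^2-1},1)$. The main step is the fullness of a functor, which we deduce directly from the fact that a free fermion algebra is generated by its fermions. The proof needs no branching rules, no classification of intermediate algebras and no unitarity, and it treats all $N\geq2$ at once. We also reprove their basis theorem for the interpolating category, replacing a dimension count by a Gram matrix which is diagonal to leading order.
\end{abstract}

\maketitle

\section{Introduction}

A conformal embedding of vertex operator algebras determines an \'etale algebra $A$ in a modular category $\cC$, and hence a fusion category $\cC_A$ of $A$-modules \cite{KO,HKL}. One of the few ways to compute in $\cC_A$ is to present it by generators and relations. Following Liu's work on another family \cite{Liu}, Edie-Michell and Snyder \cite{ES} found such presentations for
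\[ \cV(\mathfrak{sl}_N,N)\subset\cV(\mathfrak{so}_{N^2-1},1), \]
together with a one-parameter family of categories interpolating between them. Their result underlies the description of the simple objects in \cite{EW} and the classification in \cite{EK}. Bergquist has extended it to types $B$, $C$ and $D$ \cite{Ber}.

The difficult step is to show that the functor from the skein category to $\cC_A$ is full. In \cite{ES} the image is identified with $\cC_{A'}$ for a subalgebra $A'\subseteq A$. The candidates for $A'$ are read off from the classification of intermediate vertex algebras in \cite{KMPX}, which rests on the branching rules of the embedding. The proper subalgebras are then excluded by a computation, with $N=2$ and $N=3$ handled separately. The same correspondence between intermediate categories and subalgebras is used in \cite{EK} and \cite{Ber}.

Our observation is that there is no need to know the subalgebras. A morphism from the free module on $Y$ to the unit of $\cC_A$ is the same as a morphism $Y\to A$ in $\cC$. The algebra $A$ is the even part of a free fermion algebra, so it is spanned by products of pairs of fermions. By semisimplicity, any morphism $Y\to A$ lifts through these products. A product of two fermions is, up to a scalar, the new generator of the skein category, and so the lift expresses the given morphism as a sum of diagrams.

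To state the theorems we recall the categories of \cite[Definitions 1.1 and 1.3]{ES}. Put
\[ z:=q-q^{-1},\qquad d:=2\ii/z,\qquad R:=\mathbb{C}[q,q^{-1},z^{-1}]. \]
Objects are strings in $\{+,-\}$, with $+$ drawn as an upward strand. The string $W:=+-$ is its own dual, by nested caps and cups $\ev_W$ and $\coev_W$. We write $T_{s,t}:st\to ts$ for the braid in which the strands of $s$ pass over those of $t$.

\begin{defn}
The category $\cE_R$ is the pivotal $R$-linear category generated by a crossing $T=T_{+,+}$ and a morphism $P\in\End(W)$, subject to the following relations. Here
\[ p:=(P\otimes\id_W)\circ\coev_W,\qquad \hat p:=\ev_W\circ(P\otimes\id_W). \]
\begin{itemize}
\item The HOMFLYPT relations: a circle equals $d$, a positive curl equals $\ii$, the second and third Reidemeister moves hold, and (Hecke) $T-T^{-1}=z\id_{++}$.
\item (Dual) $P^*=P$.
\item (Trace) Closing the right-hand strand of $P$ gives $d^{-1}\id_+$.
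\item (Tadpole) Composing $P$ with a cap gives $0$.
\item (Half-Braid) A strand of either orientation may be passed over $P$.
\item ($\mathbb{Z}_2$) $P\otimes P=p\circ\hat p$.
\end{itemize}
\end{defn}

In \cite{ES} these relations are drawn as pictures, in which $P$ is a pair of trivalent vertices joined by a red strand. The last relation says that two parallel red strands equal a red cap followed by a red cup.

\begin{defn}
Let $N\geq2$. The category $\SE_N$ is obtained from $\cE_R$ by setting $q=e^{2\pi\ii/4N}$ and adjoining generators $\Delta:+^N\to\one$ and $\Delta^\dagger:\one\to+^N$ with relations
\[ (q\text{-Braid})\quad(\Delta\otimes\id_+)\circ T_{+,+^N}=q\,(\id_+\otimes\Delta),\qquad\quad(\text{Pair})\quad\Delta^\dagger\circ\Delta=a_N, \]
where $a_N$ is the antisymmetrising idempotent of the Hecke algebra on $N$ strands.
\end{defn}

An overline denotes the quotient by negligible morphisms, and $\Ab$ denotes completion under direct sums and summands. The main theorem is the following.

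\begin{thm}[{\cite[Theorem 1.5]{ES}}]\label{thm:main}
Let $N\geq2$ and $q=e^{2\pi\ii/4N}$, and let $A$ be the \'etale algebra of the conformal embedding $\cV(\mathfrak{sl}_N,N)\subset\cV(\mathfrak{so}_{N^2-1},1)$. Then there is a monoidal equivalence
\[ \Ab(\overline{\SE_N})\simeq\overline{\operatorname{Rep}(U_q(\mathfrak{sl}_N))}_A. \]
\end{thm}

We also give a new proof of the second theorem of \cite{ES}.

\begin{thm}[{\cite[Theorem 1.6]{ES}}]\label{thm:basis}
Let $s$ and $t$ be strings in $\{+,-\}$. If $\sum s\neq\sum t$ then $\Hom_{\cE_R}(s\to t)=0$. Otherwise $\Hom_{\cE_R}(s\to t)$ is a free $R$-module of rank $2^{n-1}n!$, where $n=(|s|+|t|)/2$. (For $n=0$ the rank is $1$.)
\end{thm}

The original proof of linear independence combines Theorem~\ref{thm:main} with the branching rules and a count of tableaux. Ours uses only that the categories $\SE_N$ are non-zero.

Several ingredients are not new. The functor we use is that of \cite[\S4.1]{ES}, and our evaluation of closed diagrams is the algorithm of \cite[\S4.2]{ES} with a shorter induction. That the fermions generate is noted in \cite[\S4.3]{ES}, as a reason why the subalgebras of $A$ can be classified. The dots of Section~\ref{sec:basis} are a version of the Clifford tokens of \cite{Sav} and the spinor dots of \cite{Ber}. Bergquist points out that such dots should simplify the type $A$ presentation. Proving independence from the leading term of a Gram determinant is a classical device, used for instance in \cite{MW}.

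In Section~\ref{sec:prelim} we fix conventions and state the standard results that we use. In Section~\ref{sec:fermions} we prove three short lemmas on the free fermion algebra. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main}. Section~\ref{sec:basis}, which is not needed for that theorem, proves Theorem~\ref{thm:basis}.

\section{Preliminaries}\label{sec:prelim}

Our reference for tensor categories is \cite{EGNO}. We treat pivotal categories as strict.

\subsection{Diagrams}
We draw $p:\one\to W\otimes W$ as a \emph{coupon} with legs numbered $1$ to $4$ and oriented out, in, out, in. Legs $1,2$ form a \emph{band} (a copy of $W$), and so do legs $3,4$. After bending legs, the relations on $P$ read as follows.
\begin{enumerate}[(C1)]
\item The coupon is invariant under rotation by two legs.
\item Capping legs $1,2$ or $3,4$ gives $0$. Capping legs $2,3$ or $4,1$ gives $d^{-1}$ times an arc.
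\item $p\otimes p=(\id_W\otimes p\otimes\id_W)\circ p$.
\item Strands may be passed over coupons.
\end{enumerate}
An \emph{overpass} is an arc of a diagram which does not cross itself and is the upper strand at each of its crossings. By the Reidemeister moves and (C4), an overpass may be redrawn as any other overpass with the same ends, at the cost of a power of $\ii$.

We use the standard fact \cite{Tur} that the HOMFLYPT relations reduce any tangle from $+^n$ to $+^n$ to a linear combination of the positive permutation braids $T_w$, $w\in S_n$. In particular they reduce a link to a scalar.

\subsection{The quantum group category}
Fix $N\geq2$ and $q=e^{2\pi\ii/4N}$. Let $\cC:=\overline{\operatorname{Rep}(U_q(\mathfrak{sl}_N))}$, with braiding $c$ and vector representation $V$. A string $s$ also denotes the corresponding tensor product of copies of $V$ and $V^*$. The following facts are standard; see \cite{KW}.

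\begin{prop}\label{prop:KW}
The category $\cC$ is a ribbon fusion category. Its simple objects have positive dimension and are summands of tensor powers of $V$, and $V\otimes V^*\cong\one\oplus V_{\mathrm{ad}}$. The morphism $T=q^{1/N}c_{V,V}$ satisfies the HOMFLYPT relations, and there are $\Delta$ and $\Delta^\dagger$ satisfying \textup{($q$-Braid)} and \textup{(Pair)}. Every morphism $s\to t$ in $\cC$ is a linear combination of diagrams in crossings, cups, caps, $\Delta$ and $\Delta^\dagger$.
\end{prop}

The last statement is quantum Schur--Weyl duality. Indeed, cups, caps and crossings reduce it to $\Hom(V^{\otimes a}\to V^{\otimes b})$, which is zero unless $a\equiv b\pmod N$. Then $\Delta$ and $\Delta^\dagger$ reduce it to $a=b$, where the crossings generate \cite{DPS}.

As in the definition of $A$, we identify $\cC$ with the category of $\cV(\mathfrak{sl}_N,N)$-modules \cite{Fin}. Then $V_{\mathrm{ad}}$ is the irreducible module whose lowest weight space is the adjoint representation.

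\subsection{\'Etale algebras}
The algebra $A$ is connected and \'etale, and has trivial twist \cite[Theorem 5.2]{KO}. We therefore have the following \cite[\S1]{KO}, \cite[\S3]{DMNO}.

\begin{prop}\label{prop:etale}
The category $\cC_A$ is a spherical fusion category, in which $M$ has dimension $\dim_\cC(M)/\dim_\cC(A)$. The free module functor $\cF_A:\cC\to\cC_A$ is a pivotal tensor functor, left adjoint to the forgetful functor. There are half-braidings $\cF_A(Y)\otimes M\to M\otimes\cF_A(Y)$, natural in $M\in\cC_A$, which equal $\cF_A(c_{Y,Z})$ when $M=\cF_A(Z)$.
\end{prop}

For an $A$-module $M$ and a morphism $f:Y\to M$ in $\cC$, write $f^\sharp:\cF_A(Y)\to M$ for its adjoint. Given also $f':Y'\to M'$, we have
\begin{equation}\label{eq:sharp}
\big(Y\otimes Y'\xrightarrow{f\otimes f'}M\otimes M'\to M\otimes_AM'\big)^\sharp=f^\sharp\otimes f'^\sharp,
\end{equation}
since both sides are $A$-linear and they agree on $Y\otimes Y'$.

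\subsection{Semisimplification}
The following well-known lemma is how we will recognise $\cC_A$.

\begin{lem}\label{lem:recognise}
Let $\cE$ be a $\mathbb{C}$-linear pivotal category with $\End_\cE(\one)$ spanned by the identity. Let $\Phi:\cE\to\mathcal D$ be a full pivotal functor to a spherical fusion category, such that every simple object of $\mathcal D$ is a summand of an object in the image. Then $\cE$ is spherical, and $\Phi$ induces a monoidal equivalence $\Ab(\overline{\cE})\simeq\mathcal D$.
\end{lem}
\begin{proof}
The functor $\Phi$ is bijective on $\End(\one)$ and preserves left and right traces, so $\cE$ is spherical. The trace pairing of $\mathcal D$ is non-degenerate and $\Phi$ is full, so $f$ is negligible if and only if $\Phi(f)=0$. Thus $\overline\cE\to\mathcal D$ is fully faithful. Its extension to $\Ab(\overline\cE)$ is fully faithful, and it reaches every simple object.
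\end{proof}

\section{Free Fermions}\label{sec:fermions}

Let $\Fer$ be the free fermion vertex superalgebra on $\mathfrak{sl}_N$; see \cite[\S3.6]{Kac} or \cite[\S3.1 and \S3.4]{KMPX}. It is the Fock space spanned by monomials in the operators $\psi_r(x)$ applied to the vacuum. Here $x\in\mathfrak{sl}_N$, $r\in\frac12+\mathbb Z$, and
\[ \psi_r(x)\psi_{r'}(y)+\psi_{r'}(y)\psi_r(x)=\delta_{r+r',0}\,(x,y). \]
The space $\Fer_0$ of conformal weight $0$ is spanned by the vacuum. The space $\Fer_{1/2}$ is a copy of $\mathfrak{sl}_N$, and the $\psi_r(x)$ are the modes of its elements. The even part of $\Fer$ is $\cV(\mathfrak{so}_{N^2-1},1)$. The conformally embedded $\mathfrak{sl}_N$ acts on $\Fer_{1/2}$ by the adjoint representation.

Thus $\Fer=A\oplus B$ as an object of $\cC$, where $B$ is the odd part. By \cite[Theorem 3.13]{CKL}, the super version of \cite[Theorem 3.2]{HKL}, $\Fer$ is an associative supercommutative algebra in $\cC$ extending $A$. Its multiplication $\mu$ is the morphism corresponding to the vertex operator. In particular, for submodules $M,M'\subseteq\Fer$, the image $\mu(M\otimes M')$ contains every mode of an element of $M$ applied to an element of $M'$.

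\begin{lem}\label{lem:mult}
The object $A$ contains $\one$ once and does not contain $V_{\mathrm{ad}}$. The object $B$ contains $V_{\mathrm{ad}}$ once and does not contain $\one$.
\end{lem}
\begin{proof}
The spaces $\Fer_0\subseteq A$ and $\Fer_{1/2}\subseteq B$ generate copies of $\one$ and $V_{\mathrm{ad}}$. The embedding is conformal, so any other copies would also have their lowest weight spaces in conformal weights $0$ and $\frac12$, respectively. These weight spaces are already used up.
\end{proof}

Fix a non-zero morphism $\iota:W\to B$. Its image is the copy of $V_{\mathrm{ad}}$ containing $\Fer_{1/2}$. Let $\iota_j:W^{\otimes j}\to\Fer$ be $\iota^{\otimes j}$ followed by multiplication, with $\iota_0$ the unit.

\begin{lem}\label{lem:generate}
The object $A$ is the sum of the images of the $\iota_{2k}$, $k\geq0$.
\end{lem}
\begin{proof}
The image of $\iota_0$ contains the vacuum. Since $\iota_{j+1}=\mu\circ(\iota\otimes\iota_j)$, each $\psi_r(x)$ carries the image of $\iota_j$ into the image of $\iota_{j+1}$. Hence these images span $\Fer$. Now take even parts.
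\end{proof}

Write $g$ for $B$ regarded as an object of $\cC_A$. As $\mu$ is associative and $A$ commutes with $B$, the product $B\otimes B\to A$ descends to a morphism $m:g\otimes g\to\one$ in $\cC_A$, and $m\otimes\id_g=\id_g\otimes m$.

\begin{lem}\label{lem:g}
The morphism $m$ is an isomorphism. The object $g$ is simple of dimension $1$, and $g\not\cong\one$.
\end{lem}
\begin{proof}
Two fermions can pair to the vacuum, so $m\neq0$. By semisimplicity there is $m':\one\to g\otimes g$ with $m\circ m'=\id_\one$. Applying $m\otimes\id_g=\id_g\otimes m$ twice gives $m\otimes\id_{g\otimes g}=\id_{g\otimes g}\otimes m$. Precomposing this with $\id_{g\otimes g}\otimes m'$ gives $m'\circ m=\id_{g\otimes g}$. So $g\otimes g\cong\one$, and $g$ is simple of dimension $\pm1$. The dimension is positive by Propositions~\ref{prop:KW} and~\ref{prop:etale}. Finally $B\not\cong A$ by Lemma~\ref{lem:mult}.
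\end{proof}

\section{The presentation theorem for \texorpdfstring{$\SE_N$}{SE(N)}}\label{sec:main}

In this section we prove Theorem~\ref{thm:main} by checking the hypotheses of Lemma~\ref{lem:recognise}.

\subsection{The Functor}
Let $X:=\cF_A(V)$. By adjunction and Lemma~\ref{lem:mult}, the spaces $\Hom(X\otimes X^*\to\one)$ and $\Hom(X\otimes X^*\to g)$ are one-dimensional. So $X$ is simple, and $g$ occurs exactly once in $X\otimes X^*$. Until the end of Section~\ref{sec:full}, we write $P$ for the projection onto this summand, and $p$, $\hat p$ for the morphisms of $\cC_A$ built from it.

\begin{lem}\label{lem:functor}
There is a pivotal functor $\Phi:\SE_N\to\cC_A$ which sends $+$ to $X$, sends $T$, $\Delta$ and $\Delta^\dagger$ to their images under $\cF_A$, and sends the remaining generator to $P$.
\end{lem}
\begin{proof}
The relations not involving $P$ already hold in $\cC$. The idempotent $P^*$ has image $g^*\cong g$, so multiplicity one gives (Dual). The relation (Tadpole) holds as $g\not\cong\one$. The partial trace of $P$ is a scalar on the simple object $X$, and $\tr(P)=\dim g=1$, so this scalar is $d^{-1}$. The relation (Half-Braid) is the naturality of the half-braiding with respect to $P$.

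By (Dual), $p$ and $\hat p$ both absorb the idempotent $P\otimes P$, whose image $g\otimes g$ is simple. So $p\circ\hat p$ is a multiple of $P\otimes P$. Their traces are $\hat p\circ p=\tr(P)=1$ and $\tr(P)^2=1$, which gives ($\mathbb Z_2$).
\end{proof}

\subsection{Fullness}\label{sec:full}

\begin{prop}\label{prop:full}
The functor $\Phi$ is full.
\end{prop}
\begin{proof}
By \eqref{eq:sharp} and associativity,
\[ \iota_2^\sharp=m\circ(\iota^\sharp\otimes\iota^\sharp)\qquad\text{and}\qquad\iota_{2k}^\sharp=(\iota_2^\sharp)^{\otimes k}. \]
Since $\iota^\sharp$ has target $g$, we have $\iota^\sharp\circ P=\iota^\sharp$, so $\iota_2^\sharp$ absorbs $P\otimes P$. Morphisms to $\one$ with this property form the one-dimensional space $\Hom(g\otimes g\to\one)$, and $\hat p$ is a non-zero one. Hence $\iota_2^\sharp=\lambda\hat p$ for a scalar $\lambda$.

By duality it is enough to show that every morphism $\cF_A(s)\to\one$ is in the image of $\Phi$. Such a morphism is $f^\sharp$ for some $f:s\to A$ in $\cC$. By Lemma~\ref{lem:generate} and the semisimplicity of $\cC$, we can write $f$ as a finite sum $\sum_k\iota_{2k}\circ f_k$ with $f_k:s\to W^{\otimes2k}$ in $\cC$. Then
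\[ f^\sharp=\sum_k\lambda^k\,\hat p^{\otimes k}\circ\cF_A(f_k). \]
Each $\cF_A(f_k)$ is in the image of $\Phi$ by Proposition~\ref{prop:KW}, and hence so is $f^\sharp$.
\end{proof}

\subsection{Closed Diagrams}

\begin{lem}\label{lem:closed}
Every closed diagram in $\SE_N$ is a scalar multiple of the empty diagram.
\end{lem}
\begin{proof}
Counting oriented ends shows that a closed diagram contains equally many copies of $\Delta$ and $\Delta^\dagger$. The relation ($q$-Braid), and its composite with the inverse braid, let us push $\Delta$ across a strand of either orientation at the cost of a scalar. So we can move each $\Delta$ next to a $\Delta^\dagger$ and remove the two by (Pair).

Only crossings and coupons remain. We induct on the number of coupons, and then on the number of crossings. By (Hecke) and induction, we may change crossings freely. A diagram without coupons is a link, and hence a scalar. Otherwise, follow a strand $\gamma$ from an outgoing leg of a coupon until it next reaches a coupon. There are three cases.

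\textbf{Case 1: $\gamma$ crosses itself.} Let $x$ be the first crossing to which $\gamma$ returns. Take the arc of $\gamma$ from just before its first visit to $x$ to just before its second, and make it an overpass. Redraw it as a short arc beside $x$ with no crossings. This lowers the number of crossings.

\textbf{Case 2: $\gamma$ is simple and returns to the same coupon.} The legs alternate in orientation, so $\gamma$ joins adjacent legs. Make $\gamma$ an overpass and redraw it as a small cap. Then (C2) removes the coupon.

\textbf{Case 3: $\gamma$ is simple and ends at a second coupon.} Make $\gamma$ the lower strand at each of its crossings. By (C4) we can slide the upper strands off $\gamma$, over the second coupon. By (C1), a neighbourhood of $\gamma$ and the two coupons is now $p\otimes p$ with its two middle legs capped. By (C3) and then (C2), this is $d^{-1}$ times a diagram with one coupon.
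\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $A$-module is a quotient of a free module, and hence a summand of one. So by Proposition~\ref{prop:KW}, every simple object of $\cC_A$ is a summand of some $X^{\otimes n}=\Phi(+^n)$. The other hypotheses of Lemma~\ref{lem:recognise} are Lemma~\ref{lem:functor}, Proposition~\ref{prop:full} and Lemma~\ref{lem:closed}.
\end{proof}

\section{A basis for the interpolating category \texorpdfstring{$\cE_R$}{E}}\label{sec:basis}

In this section we prove Theorem~\ref{thm:basis}. We replace each coupon by a pair of dots which slide along the strands. This gives both a spanning set and a bound on the poles of its Gram matrix. We work over $R$, and write $f\doteq f'$ if $f$ and $f'$ differ by a power of $\ii$.

\subsection{Dotted Diagrams}

\begin{lem}\label{lem:braid}
Putting a curl in one band of $p^{\otimes k}$, or applying $T_{W,W}^{\pm1}$ to two adjacent bands, changes $p^{\otimes k}$ only by a power of $\ii$.
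\end{lem}
\begin{proof}
Up to a power of $\ii$, a curl in a band is a full twist of its two strands. Changing the crossing nearest the coupon undoes the twist. The error term in (Hecke) caps off the band, so it vanishes by (C2).

For the second claim, (C3) lets us assume that both bands belong to one coupon. By (C1), $p$ is unchanged if its first band is led round the bottom of the coupon to emerge on the right. Passing this band over the coupon gives $T_{W,W}\circ p$ with a curl in one band. So $p\doteq T_{W,W}\circ p$.
\end{proof}

\begin{defn}
A \emph{dotted diagram} $D$ is an oriented tangle diagram in a rectangle, with an even number $2k$ of dots on its strands. Choose disjoint simple paths from the dots to the left edge of the rectangle, each leaving its strand on that strand's left-hand side. At each dot, push a finger of the strand along the path, underneath everything it meets. The fingertips form a row of $2k$ cups $\one\to W$ along the left edge. Replace this row by $d^kp^{\otimes k}$, and call the resulting morphism $[D]$.
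\end{defn}

\begin{lem}\label{lem:dots}
Up to powers of $\ii$, the morphism $[D]$ is independent of the paths and has the following properties.
\begin{enumerate}[(a)]
\item It is compatible with composition and with taking the trace. The morphisms $[D]$ span every hom space of $\cE_R$.
\item The HOMFLYPT relations may be applied in any disc without dots.
\item A strand may be passed over a dot.
\item Two adjacent dots on a strand may be erased.
\item If $D$ contains a small circle with exactly one dot and no crossings, then $[D]=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Any two systems of paths are related by isotopy and the action of the framed braid group. This group is generated by two moves: winding a path once round its own dot, and carrying a path across the dot of a neighbouring path. An isotopy changes the fingers by Reidemeister moves. The first move puts a curl in a band, and the second inserts $T_{W,W}^{\pm1}$. So independence follows from Lemma~\ref{lem:braid}, and we may choose convenient paths for each claim.

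(a) For a composite, choose the paths for the two factors separately. For a trace, close the diagram on the right. To see that the $[D]$ span, replace $P$ in $\id_s\otimes P\otimes\id_t$ by a dotted cap followed by a dotted cup. Take two parallel paths to the left edge, and slide the coupon back along them by (C4). This gives $[D]=d\,(\id_s\otimes P\otimes\id_t)$. Every diagram is a composite of such layers and tangles.

(b) Choose paths which avoid the disc, and use the same paths in every term.

(c) Suppose a dot moves along its strand under a crossing. Extend its path alongside the strand. The two resulting tangles differ by a second Reidemeister move.

(d) Choose parallel paths leading to the same coupon. The inner edges of the two fingers form a cap on legs $2,3$. Apply (C2) and retract the remaining finger. The factor $d^{-1}$ changes the normalisation $d^k$ to $d^{k-1}$.

(e) The circle and its finger retract to a cap on one band, which gives $0$ by (C2).
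\end{proof}

For $I\subseteq\{1,\dots,n\}$ of even size, let $c_I$ be the identity tangle on $+^n$ with one dot on each strand in $I$. Fix paths for it, and put $b_{w,I}:=T_w\circ[c_I]$ for $w\in S_n$.

\begin{prop}\label{prop:span}
Let $D$ be a dotted diagram from $+^n$ to $+^n$. Then $[D]$ is an $R$-linear combination of the $b_{w,I}$. If $n=0$ and $D$ has $\ell$ components, then $[D]\in z^{-\ell}\,\mathbb{C}[z]\cdot\id_\one$.
\end{prop}
\begin{proof}
We induct on the number of crossings, and then on the number of components. Up to powers of $\ii$, changing a crossing alters $[D]$ by $z[D_0]$, where $D_0$ has fewer crossings and at most one more component. Both claims hold for this term by induction, so we may change crossings freely. By Lemma~\ref{lem:dots}(c) we may then slide dots through all crossings. By (d) we can assume that each component has at most one dot, and that a dot on an arc lies at the start of the arc.

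Suppose there is a closed component. Choose a base point on it, at its dot if it has one. Change crossings so that this component lies above the rest of $D$ and ascends steadily from the base point. By (b) and (c) it can be shrunk to a small circle at the base point. If the circle has a dot we get $0$ by (e). If not, we get $d=2\ii/z$ times a diagram with one component fewer and no more crossings, and induction applies.

If there is no closed component, then $D$ is $c_I$ followed by a tangle without dots, and that tangle is a combination of the $T_w$. When $n=0$ this means that $D$ is empty.
\end{proof}

\subsection{Linear Independence}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
If $\sum s\neq\sum t$ there are no diagrams from $s$ to $t$. Otherwise, bending strands and composing with crossings identifies $\Hom(s\to t)$ with $\End(+^n)$. By Lemma~\ref{lem:dots}(a) and Proposition~\ref{prop:span}, this module is spanned by the $b_{w,I}$. There are $2^{n-1}n!$ of these for $n\geq1$, and one for $n=0$. It remains to show that they are independent.

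First let $n=0$, and suppose $r\cdot\id_\one=0$ with $r\in R$. Applying the functors of Lemma~\ref{lem:functor} shows that $r$ vanishes at $e^{2\pi\ii/4N}$ for every $N\geq2$. So $r=0$, and traces in $\cE_R$ take values in $\End(\one)=R$.

For $n\geq1$, consider the square matrix $G$ with entries
\[ G_{(v,J),(w,I)}:=z^n\,\tr\big([c_J]\circ T_v^{-1}\circ b_{w,I}\big). \]
Up to a power of $\ii$, this trace is the value of the closure of the dotted braid $c_JT_v^{-1}T_wc_I$. If $v\neq w$, the closure has fewer than $n$ components, so the entry lies in $z\,\mathbb C[z]$ by Proposition~\ref{prop:span}. If $v=w$, the braids cancel and leave $n$ nested circles. By Lemma~\ref{lem:dots}(d) and (e), the entry is then $0$ for $I\neq J$, and is $\doteq z^nd^n=(2\ii)^n$ for $I=J$.

Thus $G$ has entries in $\mathbb C[z]$, and at $z=0$ it is an invertible diagonal matrix. So $\det G$ is a non-zero element of the domain $R$. The coefficients of any linear relation among the $b_{w,I}$ form a vector in the kernel of $G$, and so they vanish.
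\end{proof}

\end{document}
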